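\documentclass[a4paper,11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\title{\sc Homological units and fibrations with torsion canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}

\def\DB{\mathrm{D^{b}}}
\def\OO{\mathscr{O}}
\def\CC{\mathbb{C}}
\def\A{\mathscr{A}}
\def\U{\mathscr{U}}
\def\V{\mathscr{V}}
\def\X{\mathscr{X}}
\def\Z{\mathscr{Z}}
\def\TT{\mathfrak{T}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\gr{\operatorname{gr}}

\newenvironment{proof}[1][Proof]
{\par\noindent\textit{\underline{#1}} :\\ $\blacktriangleright\;$}
{\hspace{\stretch{1}}$\blacktriangleleft$\par\bigskip}

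\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be derived equivalent smooth complex projective varieties of dimension $n$. We prove that the graded algebras $H^{\bullet}(X,\OO_X)$ and $H^{\bullet}(Y,\OO_Y)$ are isomorphic if $n\leq 5$, if $n=6$ and $c_1(X)\neq 0$, and in any dimension if the Kodaira, anti-Kodaira or Albanese dimension of $X$ is at least $n-5$. These statements follow from a comparison of the two algebras which holds for every derived equivalence. In the same cases, the derived Jacobians of $X$ and $Y$ are isogenous.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$. In \cite{Abu17}, Abuaf calls the graded algebra $H^{\bullet}(X,\OO_X)$ the \textbf{homological unit} of $\DB(X)$. He expects it to depend only on the category:

\begin{conj}\label{conjunit}
If $X$ and $Y$ are derived equivalent smooth projective varieties, then $H^{\bullet}(X,\OO_X)\simeq H^{\bullet}(Y,\OO_Y)$ as graded algebras.
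\end{conj}

The main theorem of \cite{Abu17} proves this in dimension at most $4$. It also covers kernels which are generically vector bundles, and pairs of varieties whose algebras $\bigoplus_p H^{p,p}$ are generated by $H^{1,1}$. In each case, the proof finds a line bundle whose image under the equivalence has non-zero rank. The conjecture is also known for hyper-K\"ahler manifolds \cite{HNW11,Abu26a} and for direct factors of holomorphic symplectic varieties \cite{Abu26b}.

More is known about the numbers $h^{0,p}$. In dimension $n$, they are derived invariants for $p=1$ by Popa and Schnell \cite{PS11}, and for $p=2$ and $p\geq n-2$ by recent work of Abuaf \cite{Abu26b,Abu26a}. In \cite{Abu26b}, he constructs a morphism between the two homological units which is bijective in degrees $1$ and $2$. Caucci and Pareschi proved the invariance of all the $h^{0,p}$ for varieties of maximal Albanese dimension \cite{CP19}.\footnote{The invariance of all the $h^{0,p}$ was announced in arXiv:1907.08721. The later paper \cite{Abu26b} treats the case $p=3$ as open, and we make no use of that announcement.}

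\bigskip

Our main result makes no assumption on the kernel or on ranks, and its hypotheses concern only one of the two varieties. We write $\kappa(V,D)$ for the Iitaka dimension of a divisor $D$ on $V$, and we take Chern classes in rational cohomology.

\begin{theo}\label{main}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$. The graded algebras $H^{\bullet}(X,\OO_X)$ and $H^{\bullet}(Y,\OO_Y)$ are isomorphic in each of the following cases:
\begin{enumerate}
\item $n\leq 5$, or $n=6$ and at least one of $c_1(X)$ and $H^1(X,\OO_X)$ is non-zero,
\item $\kappa(X,K_X)\geq n-5$ or $\kappa(X,-K_X)\geq n-5$,
\item a component $V$ of a general fibre of the Albanese map of $X$ satisfies
\[
\dim V\leq 5+\max\{0,\kappa(V,K_V),\kappa(V,-K_V)\},
\]
which holds in particular if the Albanese dimension of $X$ is at least $n-5$,
\item $c_1(X)^a\cup\eta_1\cup\cdots\cup\eta_b\neq 0$ for some $a,b\geq 0$ with $a+b\geq n-5$ and some holomorphic $1$-forms $\eta_1,\ldots,\eta_b$.
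\end{enumerate}
\end{theo}

In dimension $5$, the equality of the numbers $h^{0,p}$ follows from the results quoted above, and what we add is the algebra structure. From dimension $6$ on, the theorem also reaches the numbers $h^{0,p}$ with $3\leq p\leq n-3$.

\bigskip

Theorem \ref{main} is deduced from a statement about arbitrary equivalences. For a smooth variety $V$, we denote by $\Omega(V)$ the graded algebra of holomorphic forms on a smooth projective model of $V$, and by $q(V)$ the dimension of its part of degree $1$.

\begin{defi}
Let $F$ be a smooth projective variety of dimension $d$ with torsion canonical bundle. Let $B(F)\subset\Omega(F)$ be the unital subalgebra generated by the forms of degree $1$ and $2$. A homogeneous form $\eta\notin B(F)$ is \textbf{exceptional} if $B(F)\wedge\eta$ vanishes in all degrees $\geq d-2$.
\end{defi}

The degree of an exceptional form lies between $3$ and $d-3$. There are no exceptional forms on a product of an abelian variety, hyper-K\"ahler manifolds and at most one strict Calabi-Yau manifold, whatever their dimensions.

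\begin{theo}\label{structure}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$. There are dense open subsets $X^\circ\subset X$, $Y^\circ\subset Y$ and smooth projective morphisms $X^\circ\to S\leftarrow Y^\circ$, whose fibres $X_s$ and $Y_s$ are derived equivalent varieties with torsion canonical bundle. Furthermore, the homological units carry second gradings, compatible with the product and with the cohomological degree,
\[
H^{\bullet}(X,\OO_X)=\bigoplus_{j=0}^{\rho}\TT_j(X),\qquad H^{\bullet}(Y,\OO_Y)=\bigoplus_{j=0}^{\rho'}\TT_j(Y),
\]
with the following properties:
\begin{enumerate}
\item The subalgebras $\TT_0(X)+\TT_\rho(X)$ and $\TT_0(Y)+\TT_{\rho'}(Y)$, graded by cohomological degree, are isomorphic.
\item For $0<j<\rho$, the space $\TT_j(X)$ is concentrated in degrees $3,\ldots,n-3$. It is zero unless the fibres $X_s$ satisfy $\dim X_s-q(X_s)\geq 6$ and carry exceptional forms. The same holds for $Y$.
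\end{enumerate}
\end{theo}

In particular, Conjecture \ref{conjunit} holds in every dimension if neither $X$ nor $Y$ has an almost holomorphic fibration (possibly over a point) whose fibres have torsion canonical bundle and carry exceptional forms. We do not prove the conjecture in general. The first case left open is that of sixfolds with $c_1=0$ and $q=0$.

Abuaf also conjectures that derived equivalent varieties have isogenous derived Jacobians, and proves it in dimension at most $4$ \cite{Abu17}. We obtain:

\begin{cor}\label{corjac}
In all the cases of Theorem \ref{main}, the derived Jacobians of $X$ and $Y$ are isogenous.
\end{cor}

The proof of Theorem \ref{structure} has three parts. Section \ref{secfib} constructs the fibrations from the support of the kernel. The relation between this support and the canonical bundle goes back to Kawamata \cite{Kaw02} and Toda \cite{Tod06}, and the quotient is formed in the manner of Campana \cite{Cam81}. Section \ref{seclie} compares the fibres by means of the Lie algebra generated by their two Lefschetz triples. This borrows ideas from Looijenga and Lunts \cite{LL97} and from Taelman \cite{Tae23}, and it refines the signature arguments of \cite{Ant26,Abu26a}. Section \ref{secglobal} returns from the fibres to $X$ and $Y$. The main point there is that the Leray filtration on holomorphic forms has a multiplicative splitting.

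\section{The fibrations attached to an equivalence}\label{secfib}

Let $\Phi:\DB(X)\to\DB(Y)$ be a $\CC$-linear exact equivalence. Then $X$ and $Y$ have the same dimension $n$, and $\Phi$ has a kernel $P\in\DB(X\times Y)$ by Orlov's theorem. We refer to \cite{Huy06} for these facts and for the basic properties of kernels.

\begin{prop}\label{fibration}
There are a smooth affine variety $S$, dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, and smooth projective morphisms $f:X^\circ\to S$ and $g:Y^\circ\to S$ with connected fibres of the same dimension $d$, such that:
\begin{enumerate}
\item some perfect complex on $X^\circ\times_SY^\circ$ induces an equivalence $\DB(X_s)\simeq\DB(Y_s)$ for every $s\in S$,
\item the canonical bundles of $X_s$ and $Y_s$ are torsion,
\item $f$ extends to a morphism $\pi:\widehat X\to\overline S$ of smooth projective varieties, with a birational morphism $\mu:\widehat X\to X$, such that $\mu^*c_1(X)\in\pi^*H^{1,1}(\overline S)$.
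\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: an equivalence relation.} We view $Z=\operatorname{Supp}P$ as a correspondence. It surjects onto $X$ and $Y$, and its transpose $Z^t$ is the support of the kernel of $\Phi^{-1}$. For $x\in X$, the set $Z(x)$ is the support of the simple object $\Phi(\CC(x))$, so it is connected.

Let $\Phi',\Phi''$ be composable equivalences whose kernels have supports $Z',Z''$. If $M$ is a sufficiently ample line bundle on the middle variety, then the kernel of $\Phi''\circ(-\otimes M)\circ\Phi'$ has support exactly $Z''\circ Z'$. This follows from relative Serre vanishing and global generation, applied to the cohomology sheaves of the tensor product of the two kernels on the triple product.

Hence $T_m=(Z^t\circ Z)^{\circ m}\subset X\times X$ is the support of the kernel of an autoequivalence $\Phi_m$. The closed sets $T_m$ increase with $m$, and their union is an equivalence relation. We denote the class of $x$ by $[x]$. Each $T_m(x)$ is connected. Moreover:
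\begin{quote}
$(*)$ If a morphism from a smooth projective variety $W$ to $X$ has its image in some $T_m(x)$, then the pull-back of $\omega_X$ to $W$ is torsion.
\end{quote}
Indeed, $\Phi_m$ commutes with the Serre functor, so $E=\Phi_m(\CC(x))$ satisfies $E\otimes\omega_X\simeq E$. The derived pull-back of $E$ to $W$ has a cohomology sheaf of positive rank, and we take its determinant.

\medskip

\textit{Step 2: the maximal subvariety through a generic point.} Let $k\subset\CC$ be a countable algebraically closed field over which $X$, $Y$ and $Z$ are defined. A complex point of a $k$-variety is called generic if it lies on no proper closed $k$-subvariety. The group $\operatorname{Aut}(\CC/k)$ acts transitively on the generic points. For generic $x\in X$, choose an irreducible closed subset $V$ with $x\in V\subset[x]$, of maximal dimension $d$. The number $d$ does not depend on $x$. We claim that $V$ contains every irreducible closed subset $V'$ with $x\in V'\subset[x]$.

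Since $\CC$ is uncountable, $V'$ lies in some $T_m(x)$, and we may assume that it is a component of $T_m(x)$. It is then defined over a finite extension of $k(x)$. Spreading out, we find an \'etale map $e:U\to X$, a point $u$ over $x$, and a flat family $\V\subset U\times X$ of integral subvarieties such that
\[
\V_u=V',\qquad e(v)\in\V_v\subset T_m(e(v))\quad\text{for all }v\in U.
\]
Let $C$ be a component of $e^{-1}(V)$ through $u$. Then $\V|_C$ is irreducible. The closure of its image in $X$ contains $V$ and $V'$, and lies in $T_m(V)\subset[x]$. By maximality it equals $V$, which proves the claim.

Thus $V=V_x$ is unique. It is therefore defined over $k(x)$, and $V_{x'}=V_x$ for every generic point $x'$ of $X$ lying on $V_x$. Such points are dense in $V_x$. So $x\mapsto V_x$ is a rational map from $X$ to its Hilbert scheme, and it is constant on $V_x$. Let $\overline S$ be a projective resolution, defined over $k$, of the closure of its image. Let $\U\subset\overline S\times X$ be the pull-back of the universal family. It is integral and flat over $\overline S$, and it is the closure of the graph of $X\dashrightarrow\overline S$. By specialization, for $m$ large we have
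\begin{equation}\label{fibres}
\U_t\times\U_t\subset T_m\quad\text{for all }t\in\overline S.
\end{equation}

\textit{Step 3: the morphism $f$.} Let $x$ be generic, with image $s\in\overline S$. Suppose that the birational morphism $\U\to X$ is not an isomorphism over some point $z\in V_x$. By Zariski's main theorem, its fibre over $z$ contains an irreducible curve $C\subset\overline S$ through $s$. The image of $\U|_C$ in $X$ is irreducible of dimension $d+1$. It contains $x$ and lies in $T_m(z)\subset[x]$ by \eqref{fibres}, which contradicts the choice of $d$. Hence, over a dense open subset $S\subset\overline S$, the family $\U$ is an open subset $X^\circ\subset X$. We shrink $S$ so that $f:X^\circ\to S$ is smooth.

Next we show that $[x]=X_s$. If not, then for large $m$ the connected set $T_m(x)$ has a component $V'$ which meets $X_s$ and is not contained in it. The closure $C$ of $f(V'\cap X^\circ)$ in $S$ is irreducible, has positive dimension and contains $s$. The closure of $f^{-1}(C)$ is then irreducible of dimension greater than $d$. It contains $x$ and lies in $T_m(V')\subset[x]$, which is again impossible. By constructibility, we can now shrink $S$ so that
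\begin{equation}\label{saturated}
T_1\cap(X^\circ\times X)\subset X^\circ\times_SX^\circ.
\end{equation}
By $(*)$, a power of $\omega_{X_s}=\omega_X|_{X_s}$ is trivial for generic $s$. By semicontinuity, it is trivial for all $s$.

\medskip

\textit{Step 4: the morphism $g$.} Put $Z^\circ=Z\cap(X^\circ\times Y)$ and let $Y^\circ$ be its image in $Y$. By \eqref{saturated}, for $y\in Y^\circ$ the set $Z^t(y)$ lies in a single fibre of $f$. Hence $Y^\circ=Y\setminus Z(X\setminus X^\circ)$ is open and $Z^\circ=Z\cap(X\times Y^\circ)$. The reduced image of $Z^\circ$ in $S\times Y^\circ$ is proper and bijective over the smooth variety $Y^\circ$. It is therefore the graph of a morphism $g:Y^\circ\to S$. This morphism is proper because $Z^\circ\to S$ is, and its fibres $Y_s=Z(X_s)$ are connected. We shrink $S$ so that $g$ is smooth and $S=\operatorname{Spec}R$ is affine.

\medskip

\textit{Step 5: the relative kernel.} Let $P^\circ$ be the restriction of $P$ to $X^\circ\times Y^\circ$. By the description of $Z^\circ$, it defines an equivalence $\DB(X^\circ)\simeq\DB(Y^\circ)$, whose inverse is given by the restriction of the inverse kernel. Convolution with $P^\circ$ identifies $\operatorname{Ext}^\bullet(P^\circ,P^\circ)$ with $\operatorname{Ext}^\bullet_{X^\circ\times X^\circ}(\OO_\Delta,\OO_\Delta)$. This is zero in negative degrees, and it equals $H^0(\OO_{X^\circ})=R$ in degree $0$. For $r\in R$, the function $f^*r-g^*r$ vanishes on $Z^\circ$, so it acts nilpotently on $P^\circ$. As $R$ is reduced, it acts by zero.

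Represent $P^\circ$ by a bounded below complex of injectives $I$, and put $\mathscr{E}=\tau_{\leq 0}\operatorname{Hom}^\bullet(I,I)$. We have just seen that $\mathscr{E}\to H^0(\mathscr{E})=R$ is a quasi-isomorphism of DG-algebras over $R\otimes R$, where $R\otimes R$ acts on $R$ by multiplication. Since $X^\circ\times Y^\circ$ is flat over $S\times S$, the map
\[
\OO_{X^\circ\times Y^\circ}\otimes_{R\otimes R}\mathscr{E}\longrightarrow\OO_{X^\circ\times_SY^\circ}
\]
is a quasi-isomorphism of sheaves of DG-algebras. The complex $I$ is a DG-module over its source. So $P^\circ$ is the direct image of a complex on $X^\circ\times_SY^\circ$. That complex has bounded coherent cohomology, hence is perfect. (See \cite{LO22} for a study of this descent problem.)

A relative Fourier-Mukai equivalence between smooth projective families restricts to an equivalence on every closed fibre \cite[Section 2]{HLS07}. This proves assertion 1. Assertion 2 follows, since the order of the canonical bundle is a derived invariant.

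\medskip

\textit{Step 6: the canonical class.} Let $\pi:\U^\nu\to\overline S$ be the normalization of $\U$. Its fibres are connected of dimension $d$, so every vertical prime divisor maps onto a divisor of $\overline S$. By assertion 2, the pull-back of $K_X$ is $\mathbb{Q}$-linearly equivalent to a vertical $\mathbb{Q}$-divisor. We write the latter as $\pi^*D_0+D$, where $D$ is effective and omits at least one component of $\pi^{-1}(\Delta)$ for each prime divisor $\Delta\subset\overline S$.

By \eqref{fibres} and $(*)$, the divisor $D$ has degree zero on every curve in a fibre of $\pi$. Suppose that $D\neq 0$. The fibre over a general point of a component of $\pi(D)$ is connected, meets $D$ and is not contained in $D$. It then contains a curve on which $D$ has positive degree, a contradiction. So $D=0$, and we take for $\widehat X$ a resolution of $\U^\nu$ which is an isomorphism over $X^\circ$.
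\end{proof}

The hypotheses of Theorem \ref{main} will be used only through the following bound.

\begin{cor}\label{bound}
In each case of Theorem \ref{main}, we have $d-q(X_s)\leq 5$.
\end{cor}

\begin{proof}
Case 1 is contained in case 4. In case 2, the maps given by the linear systems $|mK_X|$, $m\in\mathbb{Z}$, contract the general $X_s$, because $K_X$ is torsion on it. Hence $d\leq 5$.

In case 3, let $x$ be a general point of $V$ and put $s=f(x)$. The image of $X_s$ in the Albanese variety of $X$ has dimension at most $q(X_s)$. So $X_s\cap V$ has a component through $x$ of dimension at least $d-q(X_s)$. The divisor $K_V=K_X|_V$ is torsion on this component, which is therefore contracted by the maps given by the $|mK_V|$. Its dimension is thus at most $5$.

In case 4, write $\mu^*c_1(X)=\pi^*[\epsilon]$, with $\epsilon$ a smooth $(1,1)$-form on $\overline S$. Since $\mu^*$ is injective on cohomology, the form $f^*\epsilon^a\wedge\eta_1\wedge\cdots\wedge\eta_b$ is non-zero at some point $x\in X^\circ$. Put $s=f(x)$. After a linear change of the $\eta_l$, at least $b-q(X_s)$ of them restrict to zero on $X_s$, so that their values at $x$ come from $T_s^*S$. Therefore $a+b-q(X_s)\leq\dim S=n-d$.
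\end{proof}

\section{The homological units of the fibres}\label{seclie}

Consider two smooth projective families over the same base. A \textit{flat Hodge map} between them is a morphism between their local systems of total complex cohomology which preserves the Hodge bidegree on every fibre. For the families of Proposition \ref{fibration}, we denote these local systems by $\mathbb{H}$ and $\mathbb{H}'$.

\begin{prop}\label{fibrewise}
There are integers $\rho,\rho'\geq 0$ and flat Hodge maps
\[
\delta:\mathbb{H}\to\mathbb{H},\quad\delta':\mathbb{H}'\to\mathbb{H}',\quad\varphi:\mathbb{H}\to\mathbb{H}',\quad\psi:\mathbb{H}'\to\mathbb{H}
\]
with the following properties for every $s\in S$:
\begin{enumerate}
\item $\delta$ acts on $\Omega(X_s)$ as a diagonalizable derivation, with eigenspaces $\Omega(X_s)_j$ for integers $0\leq j\leq\rho$. The forms of degree $\leq 2$ lie in $\Omega(X_s)_0$, and those of degree $\geq d-2$ lie in $\Omega(X_s)_\rho$. The same holds for $\delta'$, $Y_s$ and $\rho'$.
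\item $\varphi$ and $\psi$ induce inverse isomorphisms between the algebras $\Omega(X_s)_0+\Omega(X_s)_\rho$ and $\Omega(Y_s)_0+\Omega(Y_s)_{\rho'}$.
\end{enumerate}
\end{prop}

We first fix some notation. Let $s\in S$, and put
\[
H=H^\bullet(X_s,\CC),\qquad H_k=\bigoplus_{q-p=k}H^{p,q}(X_s),\qquad\mathrm{HT}^k=\bigoplus_{p+q=k}H^q(X_s,\wedge^pT_{X_s}).
\]
The algebra $\mathrm{HT}^\bullet$ acts on $H$ by contraction. We denote by $\A^k\subset\operatorname{End}(H)$ the image of $\mathrm{HT}^k$. We shall use two facts about the cohomological transform $\Phi^H:H\to H^\bullet(Y_s,\CC)$ of the equivalence between the fibres.
\begin{itemize}
\item It is defined over $\mathbb{Q}$ and respects the grading by $q-p$. Since $c_1=0$, it preserves the pairing $\int x^\vee\cup y$, where $x^\vee=i^{\deg x}x$ \cite[Propositions 5.39 and 5.44]{Huy06}.
\item It conjugates $\A^k$ onto the corresponding space for $Y_s$. This follows from the compatibility of the Todd-corrected Hochschild-Kostant-Rosenberg isomorphisms with the module structure \cite[Theorem 1.4]{CRV12} and with $\Phi^H$ \cite[Theorem 1.2]{MS09}. See \cite[Section 2.1]{Abu26b} for this formulation.
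\end{itemize}

Ample classes on $X$ and $Y$ give Lefschetz $\mathfrak{sl}_2$-triples on the cohomology of $X_s$ and $Y_s$. Transporting the second one by $\Phi^H$, we get two real triples $(L,h,\Lambda)$ and $(L',h',\Lambda')$ in $\operatorname{End}(H)$. Here $h$ acts on $H^m(X_s,\CC)$ by $m-d$. Let $\g$ be the complex Lie algebra which they generate, and let $G\subset\mathrm{GL}(H)$ be the corresponding connected group. It preserves each $H_k$. The eigenvalues of $h$ and $h'$ on $H_k$ lie in $[|k|-d,d-|k|]$ and have the parity of $d-k$.

By Proposition \ref{fibration}, $\Phi^H$ is an isomorphism of local systems. The Lefschetz triples are flat as well. So $\g$ and $G$ consist of endomorphisms of $\mathbb{H}$, and they do not depend on $s$.

\begin{lem}\label{normalize}
Each $\A^k$ is a $\g$-submodule of $\operatorname{End}(H)$, on which the eigenvalues of $h$ and $h'$ lie in $[-k,k]$.
\end{lem}

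\begin{proof}
We argue as in \cite{Tae23}. By symmetry, it is enough to treat the first triple. For $a\in H^q(\wedge^pT_{X_s})$, the contraction $\iota_a$ satisfies $[h,\iota_a]=(q-p)\iota_a$ and $[L,\iota_a]=\iota_{Ea}$. Here $Ea\in H^{q+1}(\wedge^{p-1}T_{X_s})$ is, up to sign, the contraction of $a$ with the ample class.

Under $\wedge^pT_{X_s}\simeq\Omega^{d-p}_{X_s}\otimes\omega_{X_s}^{-1}$, the operator $E$ becomes the Lefschetz operator, up to sign. Hard Lefschetz holds with coefficients in a torsion line bundle, as one sees on the associated cyclic cover. So $E$ and the grading by $q-p$ extend to an action of $\mathfrak{sl}_2$ on $\mathrm{HT}^k$. The map $\iota$ has weight zero in $\operatorname{Hom}(\mathrm{HT}^k,\operatorname{End}H)$ and is killed by the raising operator. It is therefore $\mathfrak{sl}_2$-equivariant.
\end{proof}

\begin{lem}\label{cartan}
The Lie algebra $\g$ is semisimple, and the elements $u=\exp(i\pi h/2)$ and $u'=\exp(i\pi h'/2)$ are conjugate in $G$.
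\end{lem}

\begin{proof}
Let $\beta$ be the sesquilinear form on $H$ for which the $H_k$ are orthogonal and
\[
\beta(x,y)=(-1)^{k(k+1)/2}\int_{X_s}x^\vee\cup\overline y\qquad\text{for }x,y\in H_k.
\]
It is preserved by $\Phi^H$. The operators $L$ and $h$ are skew for $\beta$. So is $\Lambda$, which they determine, and so is the second triple.

Put $w=\exp(\frac\pi2(L-\Lambda))$ and define $w'$ likewise. Let $x\in H_k$ be primitive of degree $m$, and let $0\leq r\leq l=d-m$. Then $wL^rx=(-1)^r\frac{r!}{(l-r)!}L^{l-r}x$, so that
\[
\beta(L^rx,wL^rx)=\frac{r!}{(l-r)!}\,(-1)^{k(k+1)/2}\,i^m\int_{X_s}L^l(x\cup\overline x).
\]
Since $m\equiv k\pmod 2$, we have $(-1)^{k(k+1)/2}i^m=i^{-k}(-1)^{m(m-1)/2}$. By the Hodge-Riemann relations, $(x,y)=\beta(x,wy)$ is thus a positive definite Hermitian form. The same is true of $\beta(x,w'y)$.

The adjoint of a real element $a\in\g$ with respect to $(\ ,\ )$ is $-w^{-1}aw$, which lies in $\g$. So $\g$ is reductive. Being generated by $\mathfrak{sl}_2$-triples, it is semisimple. In particular, $G$ is algebraic.

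The element $t=w^{-1}w'\in G$ satisfies $(x,ty)=\beta(x,w'y)$, so it is self-adjoint and positive. Its real powers lie in the Zariski closure of its integral powers, hence in $G$. As $t$ preserves $\beta$, its adjoint is $w^{-1}t^{-1}w$. Thus $t^{-1}w=wt$, and $t^{-1/2}wt^{1/2}=wt=w'$. Finally, $w$ is conjugate to $u$ under the first copy of $\mathrm{SL}_2(\CC)$, and $w'$ is conjugate to $u'$ under the second.
\end{proof}

Lemma \ref{cartan} compares the two gradings modulo $4$. On small representations, this is enough to compare the gradings themselves.

\begin{lem}\label{gap}
Let $V$ be an irreducible representation of $G$ on which the eigenvalues of $h$ and $h'$ lie in $[-2,2]$. Let $\s$ be a simple ideal of $\g$ which acts non-trivially on $V$. Then the components $h_\s$ and $h'_\s$ are conjugate under the adjoint group of $\s$.
\end{lem}

\begin{proof}
We begin with two remarks which apply to every simple ideal $\s$. First, $h_\s$ and $h'_\s$ are non-zero. Indeed, if $h_\s=0$, then $u$ acts trivially on $\s$, and so does $u'$ by Lemma \ref{cartan}. As $u'$ sends $L'_\s$ to $-L'_\s$, both triples have zero component in $\s$. This is impossible, since they generate $\g$. Second, $u^2=u'^2$ is a scalar on each $H_k$, so it is central in $G$. Hence $h_\s$ and $h'_\s$ have even eigenvalues on $\s$, and each has eigenvalues of a single parity on an irreducible $\s$-module.

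After conjugating the second triple, we may assume that $u=u'$. Write $V$ as a tensor product of non-trivial irreducible modules $V_\s$ over distinct simple ideals. Each factor contributes at least $1$ to the largest eigenvalue of $h$, and to that of $h'$. There are thus two cases.

In the first case, $h_\s$ and $h'_\s$ have eigenvalues $\pm1$ on each factor $V_\s$. There we have $\exp(i\pi h_\s/2)=ih_\s$ and $\exp(i\pi h'_\s/2)=ih'_\s$. These two operators are proportional by Schur's lemma. So $h'_\s=\pm h_\s$, and $-h_\s$ is conjugate to $h_\s$.

In the second case, $V=V_\s$, and both $h$ and $h'$ have eigenvalues $0,\pm2$ on $V$. Then $h^2=2(1-u)=h'^2$ on $V$, so $h_\s$ and $h'_\s$ have the same Killing norm. The eigenspaces $\s(j)$ of $h_\s$ in $\s\subset\operatorname{End}(V)$ vanish for $|j|>4$. Hence this norm is $8\dim\s(2)+32\dim\s(4)$. Moreover, $\s(2)\oplus\s(-2)$ is the $(-1)$-eigenspace of $u$. It follows that $\dim\s(4)$ is the same for $h_\s$ and for $h'_\s$.

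If $\s(4)=0$, the fixed algebra of $u$ in $\s$ is $\s(0)$. This is a Levi subalgebra of a maximal parabolic subalgebra, and $h_\s$ spans its centre. The same holds for $h'_\s$, so that $h'_\s=\pm h_\s$.

If $\s(4)\neq 0$, we use the classification of nilpotent orbits \cite{CM93} to check that $\dim\s(4)$ determines the conjugacy class of $h_\s$. For $\s=\mathfrak{sl}_N$, $\mathfrak{sp}_N$ or $\mathfrak{so}_N$, an even nilpotent element for which the largest eigenvalue on $\s$ is $4$ has Jordan type $(3^a,1^b)$. This type is a single orbit. The dimension of $\s(4)$ is respectively $a^2$, $a(a+1)/2$ or $a(a-1)/2$, and it determines $a$.

For exceptional $\s$, the weighted Dynkin diagram has labels $0$ and $2$, and the highest root has weight $4$. The label $2$ is therefore carried either by one node with coefficient $2$ in the highest root, or by two nodes with coefficient $1$. In type $E_6$ the diagram is symmetric, because $h_\s$ is conjugate to $-h_\s$. With Bourbaki's numbering, the possibilities are:
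\[
\begin{array}{c|c|cc|cc|ccc|cc}
\s&G_2&\multicolumn{2}{c|}{F_4}&\multicolumn{2}{c|}{E_6}&\multicolumn{3}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\ \hline
\text{nodes}&2&1&4&2&\{1,6\}&1&2&6&8&1\\
\dim\s(4)&1&1&7&1&8&1&7&10&1&14
\end{array}
\]
Within each type, the dimensions are distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibrewise}]
We work with $H^{0,\bullet}$ in place of $H^{\bullet,0}$. Conjugating the maps constructed below then gives the statement.

Write $\g=\g_1\oplus\g_2$, where $\g_1$ is the sum of the simple ideals in which the components of $h$ and $h'$ are conjugate. By Lemmas \ref{normalize} and \ref{gap}:
\begin{equation}\label{trivial}
\g_2\text{ acts trivially on }\A^k\text{ for }k\leq2,\text{ and on }H_k\text{ for }k\geq d-2.
\end{equation}
We now identify $H$ with $H^\bullet(Y_s,\CC)$ by $\Psi=\Phi^H\circ\gamma$, where $\gamma\in G$ is chosen so that the two grading operators become
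\[
h=h_1+h_2,\qquad h'=h_1+h'_2,\qquad\text{with }h_1\in\g_1\text{ and }h_2,h'_2\in\g_2.
\]
The map $\Psi$ is flat, and it still respects the spaces $H_k$ and $\A^k$. We denote by $1$ and $1'$ the units of the two cohomology rings, viewed in $H_0$.

For $0\leq k\leq d$, let $R^k\subset\A^k$ be the eigenspace of $h$ for the eigenvalue $k$. It consists of the cup products with elements of $H^k(\OO_{X_s})$. So $a\mapsto a(1)$ identifies the algebra $R=\bigoplus_k R^k$ with $H^{0,\bullet}(X_s)$. Note that $H^{0,k}(X_s)$ is the eigenspace of $h$ in $H_k$ for the eigenvalue $k-d$. We define $R'$ in the same way for $Y_s$.

The element $h_2$ commutes with $h$. It therefore acts on $R$ as a diagonalizable derivation, and $h_2(1)=-\rho\cdot1$ for some integer $\rho$. Let $R_j$ be its eigenspaces in $R$. The elements of $R^k$ have maximal $h$-weight in $\A^k$, so they are killed by the component of $L$ in $\g_2$. Hence $R_j=0$ for $j<0$. Similarly, $H^{0,k}(X_s)$ is killed by the component of $\Lambda$ in $\g_2$, so its $h_2$-weights $j-\rho$ are non-positive. Thus $R=\bigoplus_{j=0}^\rho R_j$. By \eqref{trivial}, we have $R^k\subset R_0$ for $k\leq2$ and $R^k\subset R_\rho$ for $k\geq d-2$. This proves assertion 1 with $\delta=h_2+\rho$, and likewise $\delta'=h_2'+\rho'$.

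\medskip

The extreme pieces can be described in terms of $h_1$ alone. The eigenspace of $h_1$ in $\A^k$ for the eigenvalue $k$ is a $\g_2$-module. The weights of $h_2$ and $h'_2$ on it are non-positive, by Lemma \ref{normalize}. Since the weights of an $\mathfrak{sl}_2$-module are symmetric, they are all zero. Therefore
\begin{equation}\label{bottom}
R_0^k=\{a\in\A^k\ :\ [h_1,a]=ka\}=R'^{\,k}_0.
\end{equation}
In the same way, $h_2$ and $h'_2$ have non-negative weights, hence vanish, on the eigenspace of $h_1$ in $H_k$ for the eigenvalue $k-d$. This gives
\begin{equation}\label{top}
R^k_\rho\cdot1=\{x\in H_k\ :\ h_1x=(k-d)x\}=R'^{\,k}_{\rho'}\cdot1'.
\end{equation}
Taking $k=0$, we see that $\rho=0$ if and only if $\rho'=0$. In that case $R=R'$ by \eqref{bottom}. Otherwise, $R_\rho$ and $R'_{\rho'}$ have square zero, and \eqref{top} identifies them as graded modules over $R_0=R_0'$. In both cases we get an isomorphism of graded algebras $R_0+R_\rho\simeq R'_0+R'_{\rho'}$.

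\medskip

It remains to induce this isomorphism by a flat Hodge map. Let $p_m$ be the projector of $H$ onto the eigenspace of $h_2$ for the eigenvalue $m$. Using the cup product of $X_s$, consider the map
\[
x\longmapsto\begin{cases}\Psi(x\cup1')&\text{if }\rho=0,\\ \Psi\bigl(p_{-\rho}(x)\cup1'+p_0(x)\bigr)&\text{if }\rho>0.\end{cases}
\]
It is a morphism of local systems, and it respects $q-p$ on every fibre. Its degree-preserving component $\varphi$ is therefore a flat Hodge map. For $a\in R_0$ we have $a(1)\cup1'=a(1')$, so $\varphi$ sends $a(1)$ to $a(1')$. If $\rho>0$, it induces the identification \eqref{top} on $R_\rho\cdot1$. Thus $\varphi$ induces the required isomorphism. We define $\psi$ by exchanging the two families.
\end{proof}

\section{Derived invariance of homological units}\label{secglobal}

Let $f:X^\circ\to S$ be a smooth projective morphism with connected fibres between smooth quasi-projective varieties. The images $N^a$ of $f^*\Omega^a_S\otimes\Omega_{X^\circ}^{\bullet-a}$ form a multiplicative filtration of $\Omega^\bullet_{X^\circ}$ by subbundles. It induces the Leray filtration of $\Omega(X^\circ)$, which does not change if $S$ is shrunk. Taking leading terms gives an inclusion of algebras
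\begin{equation}\label{leading}
\gr\Omega(X^\circ)\subset\bigoplus_{a,b}H^0\bigl(S,\Omega_S^a\otimes f_*\Omega^b_{X^\circ/S}\bigr).
\end{equation}
We call $b$ the vertical degree. A flat Hodge map $\varphi$ acts on holomorphic sections of these bundles by $1\otimes\varphi$. The next lemma is the reason why the singular fibres play no role.

\begin{lem}\label{lifting}
Let $X^\circ\to S$ and $Y^\circ\to S$ be two such families, and let $\varphi$ be a flat Hodge map from the first to the second. Then $1\otimes\varphi$ sends $\gr\Omega(X^\circ)$ into $\gr\Omega(Y^\circ)$.
\end{lem}

\begin{proof}
Choose smooth projective compactifications $X$, $Y$ and $M$ of $X^\circ$, $Y^\circ$ and $X^\circ\times_SY^\circ$, such that the projections extend to $p_X:M\to X$ and $p_Y:M\to Y$. Put $d=\dim X_s$. The map $\varphi$ is given by a monodromy invariant class of type $(d,d)$ on $X_s\times Y_s$. By Deligne's theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, the invariant classes form the image of $H^{2d}(M,\CC)$. Restriction is a morphism of Hodge structures, so our class comes from a closed smooth $(d,d)$-form $\xi$ on $M$.

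For a holomorphic $k$-form $\eta$ on $X$, put
\[
T_\xi(\eta)=p_{Y*}(p_X^*\eta\wedge\xi).
\]
This is a closed current of type $(k,0)$ on $Y$, hence a holomorphic form. Over $Y^\circ$, the operator $T_\xi$ is given by integration along the fibres $X_s$. There it is defined on all smooth forms. It commutes with base change and with multiplication by forms pulled back from $S$.

Suppose that $\eta$ lies in $N^a$. In local coordinates $t$ on $S$, we can write $\eta=\sum_{|I|=a}dt_I\wedge\eta_I$, where the $\eta_I$ are smooth $(k-a,0)$-forms. Their restrictions to the fibres are holomorphic, and are the coefficients of the leading term of $\eta$. Then $T_\xi(\eta)=\sum_I dt_I\wedge T_\xi(\eta_I)$, and $T_\xi(\eta_I)|_{Y_s}=\varphi(\eta_I|_{X_s})$. So $T_\xi$ respects the filtrations and induces $1\otimes\varphi$.
\end{proof}

For abelian schemes, the following statement is obtained in the classical way from multiplication by $2$. Multiplicative splittings of the whole cohomology were studied by Voisin for families of K3 surfaces and of Calabi-Yau hypersurfaces \cite{Voi12}.

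\begin{prop}\label{splitting}
If the fibres of $f:X^\circ\to S$ have torsion canonical bundle, then the graded algebras $\Omega(X^\circ)$ and $\gr\Omega(X^\circ)$ are isomorphic.
\end{prop}

\begin{proof}
By a splitting, we mean a filtered isomorphism of graded algebras $\gr\Omega(X^\circ)\to\Omega(X^\circ)$ which induces the identity on $\gr$. We shrink $S$ freely.

\medskip

\textit{Step 1: reduction to a product.} Let $K=\CC(S)$. The field $\overline K$ is abstractly isomorphic to $\CC$, so the decomposition theorem \cite{Bea83} applies to the geometric generic fibre of $f$. This fibre has a finite \'etale cover $F_0\times F_1\times\cdots\times F_r$, where $F_0$ is an abelian variety and the other factors are simply connected Calabi-Yau or hyper-K\"ahler manifolds. For $l\geq1$, the holomorphic forms on $F_l$ have a basis $1,\sigma,\ldots,\sigma^m$, where $\sigma^m$ is a volume form. Here either $m=1$ or $\sigma$ has degree $2$. Every connected \'etale cover of such a product is again such a product.

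Taking a Galois closure, and then a large finite Galois extension of $K$, we obtain a Galois \'etale cover $V\to X^\circ$ with group $\Pi$ and a finite \'etale map $S'\to S$ such that
\[
V=\X_0\times_{S'}\X_1\times_{S'}\cdots\times_{S'}\X_r.
\]
Here $\X_0$ is an abelian scheme, and $\X_l$ has geometric generic fibre $F_l$.

We can also arrange that each $\X_l$, $l\geq1$, is the pull-back by a smooth map $S'\to B_l$ of a smooth projective family $\Z_l\to B_l$ whose Kodaira-Spencer map is everywhere injective. Indeed, polarized manifolds with $H^0(T)=H^1(\OO)=0$ form a Deligne-Mumford stack, locally of finite type, whose tangent spaces embed in $H^1(T)$. We lift the $\overline K$-point given by $F_l$ to an \'etale chart, take for $B_l$ a small smooth open subset of the closure of its image, and enlarge the extension of $K$ accordingly.

The group $\Pi$ preserves the filtration of $\Omega(V)$, and $\Omega(X^\circ)=\Omega(V)^\Pi$ as filtered algebras. If $\Omega(V)$ has a splitting, its splittings form a torsor under a unipotent group, namely the group of filtered graded automorphisms which induce the identity on $\gr$. The first cohomology of a finite group with values in a complex unipotent group is trivial. So there is a $\Pi$-equivariant splitting, and it restricts to a splitting of $\Omega(X^\circ)$. It is therefore enough to treat $V\to S'$.

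\medskip

\textit{Step 2: forms along one factor.} Fix $l\geq1$ and drop it from the notation. Write $V=W\times_B\Z$, where $W$ is the product of the other factors over $S'$. We may assume that $\sigma$ is a relative form on $\Z\to B$ and that $B$ has \'etale coordinates $t_1,\ldots,t_c$. Put $\nu=dt_1\wedge\cdots\wedge dt_c$, with $\nu=1$ if $B$ is a point. Then $\nu\wedge\sigma^j$ is a well-defined holomorphic form on $\Z$. We claim that every holomorphic form on $V$ can be written uniquely as
\begin{equation}\label{expansion}
\eta=\eta_0+\sum_{j=1}^m\eta_j\wedge\sigma^j,
\end{equation}
where the $\eta_j$ are holomorphic forms on $W$, locally divisible by $\nu$ for $j\geq1$.

We may assume that $\eta$ is homogeneous. Let $\alpha\otimes\sigma^j$ be its leading term for the filtration relative to $W$. If $j=0$, then $\eta$ comes from $W$. Suppose that $j\geq1$. A leading term is killed by the connecting homomorphism of the filtration, which is contraction with the Kodaira-Spencer class. Writing $\theta_e$ for the Kodaira-Spencer class of $\partial/\partial t_e$, we get
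\[
\sum_{e=1}^c(dt_e\wedge\alpha)\otimes\iota_{\theta_e}(\sigma^j)=0.
\]
On each fibre we have $\iota_\theta(\sigma^m)=\frac mj\,\sigma^{m-j}\wedge\iota_\theta(\sigma^j)$, and contraction with the volume form $\sigma^m$ is injective on $H^1(T)$. The classes $\iota_{\theta_e}(\sigma^j)$ are therefore linearly independent. Hence $dt_e\wedge\alpha=0$ for all $e$, which means that $\alpha$ is locally divisible by $\nu$. We subtract $\alpha\wedge\sigma^j$ from $\eta$ and conclude by induction on $j$. Uniqueness also follows by considering leading terms.

The decomposition \eqref{expansion} is multiplicative. So multiplying its $j$-th term by $2^{j\deg\sigma}$ defines an automorphism $\tau_l$ of the algebra of holomorphic forms on the open variety $V$.

\medskip

\textit{Step 3: $\tau_l$ preserves $\Omega(V)$.} Consider the flat Hodge map of the family $\Z\to B$ which is multiplication by $2^k$ in degree $k$. Let $\xi$ be a form which represents it, as in the proof of Lemma \ref{lifting}. We pull $\xi$ back to a suitable compactification of $V\times_WV$. The resulting operator $T_\xi$ preserves $\Omega(V)$, and it is linear over the forms coming from $W$.

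On $\Z$, we have $T_\xi(1)=1$ and $T_\xi(\nu\wedge\sigma^j)=2^{j\deg\sigma}\,\nu\wedge\sigma^j$. The second equality holds because a multiple of $\nu$ is determined by its leading term relative to $B$. By base change and \eqref{expansion}, we get $T_\xi=\tau_l$ on $\Omega(V)$.

Since $T_\xi$ is linear over the forms coming from $S'$, the last paragraph of the proof of Lemma \ref{lifting} applies to it. It shows that $\tau_l$ respects the filtration relative to $S'$, and that it acts on leading terms by multiplying the forms of degree $k$ on the $l$-th factor of the fibre by $2^k$.

\medskip

\textit{Step 4: conclusion.} Let $\tau_0$ be the pull-back by the endomorphism of $V$ which is multiplication by $2$ on $\X_0$. The product $\tau=\tau_0\tau_1\cdots\tau_r$ is a filtered automorphism of the graded algebra $\Omega(V)$. By the K\"unneth formula, it acts by $2^b$ on the part of $\gr\Omega(V)$ of vertical degree $b$. In each total degree, these eigenvalues are distinct. So $\tau$ is diagonalizable, and its eigenspaces give a splitting.
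\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The fibrations are those of Proposition \ref{fibration}. Let $\delta,\delta',\varphi,\psi$ be as in Proposition \ref{fibrewise}. By Lemma \ref{lifting}, the derivation $1\otimes\delta$ preserves the subalgebra $\gr\Omega(X)$ in \eqref{leading}. It defines a grading
\[
\gr\Omega(X)=\bigoplus_{j=0}^\rho\gr\Omega(X)_j,
\]
where $\gr\Omega(X)_j$ consists of the elements whose value at every $s$ lies in $\wedge^\bullet T_s^*S\otimes\Omega(X_s)_j$. The same holds for $Y$. By Lemma \ref{lifting} again, $1\otimes\varphi$ and $1\otimes\psi$ are inverse isomorphisms of graded algebras
\[
\gr\Omega(X)_0+\gr\Omega(X)_\rho\simeq\gr\Omega(Y)_0+\gr\Omega(Y)_{\rho'}.
\]
Proposition \ref{splitting} transports the gradings and this isomorphism to $\Omega(X)$ and $\Omega(Y)$. Complex conjugation then transports them to $H^\bullet(X,\OO_X)$ and $H^\bullet(Y,\OO_Y)$. This proves assertion 1.

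For assertion 2, put $J_s=\bigoplus_{0<j<\rho}\Omega(X_s)_j$. Its dimension does not depend on $s$. By Proposition \ref{fibrewise}, it is concentrated in degrees $3,\ldots,d-3$. Since $\dim S=n-d$, the $\TT_j(X)$ with $0<j<\rho$ are concentrated in degrees $3,\ldots,n-3$. They vanish if $J_s=0$.

Suppose that $J_s\neq0$. We have $B(X_s)\subset\Omega(X_s)_0$, so $J_s$ is a $B(X_s)$-submodule which meets $B(X_s)$ only in $0$. Every non-zero homogeneous element of $J_s$ is therefore exceptional.

Finally, by Bochner's principle \cite{Bea83}, $\Omega(X_s)$ is the algebra of invariants of the holonomy group of a Ricci-flat metric, acting on the exterior algebra of a cotangent space. Splitting off the trivial subrepresentation, we see that $\Omega(X_s)$ is free over the local algebra $\wedge^\bullet H^{1,0}(X_s)$. Its graded direct summand $J_s$ is free as well. Thus $J_s$ is non-zero in two degrees $k$ and $k+q(X_s)$. This forces $3+q(X_s)\leq d-3$.
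\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{bound}, we have $d-q(X_s)\leq5$. By Proposition \ref{fibrewise}, we have $q(Y_s)=q(X_s)$. Assertion 2 of Theorem \ref{structure} shows that all the intermediate pieces vanish, both for $X$ and for $Y$. Assertion 1 then gives the isomorphism.
\end{proof}

Let us comment on the number $5$. It comes from Lemma \ref{gap}, whose Lie-theoretic argument does not extend to eigenvalues in $[-3,3]$. Indeed, $\mathfrak{sp}_4$ contains two triples with eigenvalues $(3,1,-1,-3)$ and $(1,1,-1,-1)$ on $\CC^4$. They are not conjugate, although the corresponding elements $u$ and $u'$ are. The first pattern occurs on $\mathrm{HT}^3$ of a Calabi-Yau threefold of Picard rank one. Our method therefore does not decide whether an \'etale quotient of a product of two Calabi-Yau threefolds can have a derived partner with fewer holomorphic $3$-forms.

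\section{Application to derived Jacobians}

The derived Jacobian $Pic^0(X)_{dg}$ is the component of $\OO_X$ in the derived stack of line bundles on $X$. Its truncation is $Pic^0(X)\times B\mathbb{G}_m$. Following \cite{Abu17}, an isogeny of derived Jacobians is an \'etale morphism which induces an isogeny of the underlying Picard varieties. Corollary \ref{corjac} rests on a product decomposition of this stack, which is given for K3 surfaces in \cite{STV15}.

\bigskip

\begin{proof}[Proof of Corollary \ref{corjac}]
Put $N_X=\bigoplus_{p\geq2}H^p(X,\OO_X)[1-p]$. Choose a map $N_X\to\mathbf{R}\Gamma(X,\OO_X)[1]$ which induces the natural inclusion in cohomology. Let $\mathbb{V}_X=\operatorname{Spec}\operatorname{Sym}(N_X^\vee)$. This is a derived affine scheme whose truncation is a point.

Let $A$ be a commutative DG-algebra over $\CC$ in non-positive degrees. The space $\mathbb{V}_X(A)$ is attached to the complex $\tau_{\leq0}(N_X\otimes A)$. Since $N_X\otimes H^0(A)$ lives in positive degrees, this complex is quasi-isomorphic to $\tau_{\leq0}(N_X\otimes\tau_{\leq-1}A)$. The exponential map from $\OO_X\otimes\tau_{\leq-1}A$ to the units of $\OO_X\otimes A$ therefore gives a morphism $\mathbb{V}_X\to Pic^0(X)_{dg}$. Its tangent map is the chosen map. Tensor product then gives a morphism
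\[
Pic^0(X)\times B\mathbb{G}_m\times\mathbb{V}_X\longrightarrow Pic^0(X)_{dg}.
\]
It is an isomorphism on truncations. It is also a quasi-isomorphism on tangent complexes, the tangent complex of the target being $\mathbf{R}\Gamma(X,\OO_X)[1]$. So it is an equivalence.

In the cases of Theorem \ref{main}, we have $\mathbb{V}_X\simeq\mathbb{V}_Y$. The abelian varieties $Pic^0(X)$ and $Pic^0(Y)$ are isogenous by \cite{PS11}. The product of an isogeny, the identity of $B\mathbb{G}_m$ and this isomorphism is an isogeny of derived Jacobians.
\end{proof}

\end{document}
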